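\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Ob}{\overline{\Omega}}

\begin{document}

\begin{center}\large\bf
Strong solutions to the generalized SQG equation\\
with singular velocity in a bounded domain
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip5mm

\begin{center}
\begin{minipage}{125mm}
\footnotesize
{\sc Abstract.}
We consider the inviscid generalized surface quasi-geostrophic equation with velocity $u=\nabla^\perp\Lambda_D^{-\alpha}\theta$ in a smooth bounded planar domain. For every exponent in the singular range $0<\alpha<1$, we prove local well-posedness in conormal Sobolev spaces that contain all smooth data vanishing on the boundary. In the critical Besov space $\dot B^{3-\alpha}_{2,1}(A_D)$, local well-posedness holds if and only if $\alpha>1/2$. Smooth data give solutions of class $C^{2,\alpha}$ up to the boundary, and this exponent is optimal in every such domain. The main tool is a commutator identity for the resolvent of the Dirichlet Laplacian, which removes the derivative loss caused by the singular velocity.
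\end{minipage}
\end{center}

\section{Introduction}

Throughout the paper, $\Omega\subset\mathbb R^2$ is a bounded connected open set with $C^\infty$ boundary, $A_D=-\Delta$ is its Dirichlet Laplacian, and $\Lambda_D=\sqrt{A_D}$. We study the generalized surface quasi-geostrophic (SQG) equation
\begin{equation}\label{QG1}
\partial_t\theta+(u\cdot\nabla)\theta=0,\quad u=\nabla^\perp\Lambda_D^{-\alpha}\theta,\qquad t>0,\ x\in\Omega,
\end{equation}
\begin{equation}\label{QG2}
\theta(0,x)=\theta_0(x),\qquad x\in\Omega,
\end{equation}
with $\nabla^\perp=(-\partial_2,\partial_1)$. The exponents $\alpha=2$ and $\alpha=1$ give the Euler and the SQG equations. Our subject is the range $0<\alpha<1$, in which $u$ has $1-\alpha$ derivatives fewer than $\theta$. We aim to construct unique strong solutions in this whole range.

We begin with what is known without boundary. Chae, Constantin, C\'ordoba, Gancedo and Wu \cite{CCCGW} introduced the singular range and proved local existence and uniqueness in $H^4(\mathbb R^2)$. They observed that the term which loses derivatives is skew-symmetric up to a commutator. Hu, Kukavica and Ziane \cite{HKZ} lowered the regularity to $H^s$ with $s>3-\alpha$, where $3-\alpha$ is the scaling critical exponent. Logarithmic regularizations at this exponent are treated in \cite{JKM}, and the dependence of the existence time on $\alpha$ in \cite{Ku}. The use of $L^2$-based spaces matters here, since C\'ordoba and Mart\'inez-Zoroa \cite{CM} proved ill-posedness in H\"older spaces when $\alpha<1$.

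In domains with boundary, strong solutions have been studied for $\alpha\ge1$. For $\alpha=1$, Constantin and Nguyen \cite{CN} constructed them in $H^1_0\cap W^{2,p}$, $2<p<\infty$, and Iwabuchi \cite{Iw} recently reached the critical space $\dot B^2_{2,1}(A_D)$. In the half-plane, Jeong, Kim and Miura \cite{JKMi} proved well-posedness for $\alpha=1$ in $W^{3,p}$ and $C^{2,\gamma}$, $\gamma<1$, and found smooth data whose solutions leave $W^{3,\infty}$ at once. Data that do not vanish on the boundary of the half-plane are treated for $3/2\le\alpha<2$ in \cite{JKY,Zl}.

For $0<\alpha<1$ in a bounded domain, Nguyen \cite{Ng} constructed global weak solutions in $L^2$; see also \cite{CIN} for rougher data when $\alpha=1$. He remarks that he was not able to obtain in bounded domains the commutator estimate used in \cite{CCCGW}. To our knowledge, the existence and uniqueness of strong solutions has remained open for every $\alpha\in(0,1)$, even for smooth data.

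In this paper we solve this problem. There are two obstacles. First, $\Lambda_D^{-\alpha}$ does not commute with derivatives, so the cancellation of \cite{CCCGW} needs a different proof. Second, the nonlinearity preserves the condition $\theta|_{\partial\Omega}=0$, but not the condition $\Delta\theta|_{\partial\Omega}=0$. This confines spectral energy estimates to fewer than $5/2$ derivatives, which is not enough when $\alpha\le1/2$. We therefore supply the missing regularity in directions tangent to the boundary.

To state the results, fix $\rho\in C^\infty(\Ob)$ which is positive in $\Omega$ and equals ${\rm dist}(\cdot,\partial\Omega)$ near $\partial\Omega$, and put
\[
Z_0=\nabla^\perp\rho\cdot\nabla,\qquad Z_1=\rho\,\partial_1,\qquad Z_2=\rho\,\partial_2 .
\]
For a word $I=(i_1,\dots,i_k)$ we write $Z^I=Z_{i_1}\cdots Z_{i_k}$ and $|I|=k$. Set
\[
\sigma=\frac{1-\alpha}2,\qquad
X^m=\Big\{f\in H^1_0(\Omega)\ \Big|\ \|f\|_{X^m}^2=\sum_{|I|\le m}\|Z^If\|_{H^{2+\sigma}}^2<\infty\Big\}.
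\]
With the spectral projections $\Pi_j=1_{[2^j,2^{j+1})}(\Lambda_D)$, the Besov norm is
\[
\|f\|_{\dot B^s_{2,1}(A_D)}=\sum_{j\in\mathbb Z}2^{sj}\|\Pi_jf\|_{L^2}.
\]
It is equivalent to the norm defined in \cite{Iw} by smooth cut-offs. A \emph{solution} of \eqref{QG1}--\eqref{QG2} is a function $\theta\in L^\infty(0,T;H^1_0)$ such that $\theta(t)=\theta_0-\int_0^tu\cdot\nabla\theta\,dt'$ in $L^1(\Omega)$.

\begin{thm}\label{thm:1}
Assume one of the following.
\begin{enumerate}
\item[(a)] $0<\alpha<1$, $X=X^m$ for an integer $m\ge2$, and $X_*=X^2$.
\item[(b)] $1/2<\alpha<1$ and $X=X_*=\dot B^{3-\alpha}_{2,1}(A_D)$.
\end{enumerate}
There is $c=c(\Omega,\alpha)>0$ such that, whenever $\theta_0\in X$ and $T\|\theta_0\|_{X_*}\le c$, the problem \eqref{QG1}--\eqref{QG2} has a solution with
\[
\theta\in C([0,T];X)\cap C^1([0,T];H^1_0),\qquad u\in C([0,T];C^1(\Ob)).
\]
It is the only solution in $L^\infty(0,T;H^1_0)$. On this set of data, the map $\theta_0\mapsto\theta$ is continuous from $X$ to $C([0,T];X)$.
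\end{thm}

The second theorem determines the boundary regularity for smooth data.

\begin{thm}\label{thm:2}
Let $0<\alpha<1$.
\begin{enumerate}
\item If $\theta_0\in C^\infty(\Ob)$ vanishes on $\partial\Omega$, then the solution of Theorem~\ref{thm:1}~{\rm(a)} satisfies $\theta(t)\in C^\infty(\Omega)$ for $0\le t\le T$, and $\theta\in L^\infty(0,T;C^{2,\alpha}(\Ob))$.
\item There is a linear combination $\theta_0$ of two eigenfunctions of $A_D$ for which
\begin{equation}\label{loss1}
\theta(t)\notin\dot B^{5/2}_{2,1}(A_D)\quad\text{for all sufficiently small }t>0,
\end{equation}
and, for all $\delta\in(0,T]$, $\gamma\in(\alpha,1]$ and $s>5/2+\alpha$,
\begin{equation}\label{loss2}
\theta\notin L^\infty(0,\delta;C^{2,\gamma}(\Ob)),\qquad\theta\notin L^\infty(0,\delta;H^s(\Omega)).
\end{equation}
\end{enumerate}
\end{thm}

\noindent{\bf Remark.}
(1) The space $X^2$ contains $H^{(9-\alpha)/2}\cap H^1_0$. Thus the only compatibility condition is $\theta_0|_{\partial\Omega}=0$. It cannot be dropped: by Lemma~\ref{lem:bdry}, a continuous function that is nonzero somewhere on $\partial\Omega$ generates an unbounded velocity.

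\vskip2mm\noindent
(2) The datum in Theorem~\ref{thm:2} (2) lies in $\dot B^s_{2,1}(A_D)$ for every $s$. By \eqref{loss1} and uniqueness, it has no solution with values in $\dot B^{3-\alpha}_{2,1}(A_D)$ if $\alpha\le1/2$. Hence the range in Theorem~\ref{thm:1} (b) is optimal. Likewise, \eqref{loss2} shows that the theorem of \cite{CCCGW} is false in $H^4\cap H^1_0$ for every $\alpha\in(0,1)$. For $\alpha\le1/4$, local existence fails in $H^s\cap H^1_0$ for every $s>3-\alpha$.

\vskip2mm\noindent
(3) We do not claim that two conormal derivatives are the least possible when $\alpha\le1/2$, nor that uniqueness extends to all $L^2$ weak solutions of \cite{Ng}.

\vskip3mm

We now describe the proof. Write $\{f,g\}=\nabla^\perp f\cdot\nabla g$ and $\psi=\Lambda_D^{-\alpha}\theta$. The derivatives $Z^IA_D\theta$ are governed by the linearized operator
\begin{equation}\label{L}
L_\theta w=\{\psi,w\}-\{\theta,\Lambda_D^{-\alpha}w\}.
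\end{equation}
We take two ideas from Iwabuchi \cite{Iw}. The first is to test a transport term against a resolvent of $A_D$, after which integration by parts moves a derivative onto the vector field. The second is to regularize the nonlinearity by resolvents placed on both of its sides. Since $\theta$ vanishes on $\partial\Omega$, the field $\nabla^\perp\theta$ is tangent to the boundary, just as $u$ is. So the first idea also applies to the second term of \eqref{L}. Integration over the resolvent parameter then recovers the cancellation of \cite{CCCGW} under the scale invariant assumption $\nabla^2\theta\in L^{2/\alpha}$ (Lemma~\ref{lem:key}). Resolvents also let us commute $\Lambda_D^{-\alpha}$ with the fields $Z_i$ (Lemma~\ref{lem:res}).

Several other ingredients have earlier sources. The observation that the nonlinearity vanishes on $\partial\Omega$, so that $A_D$ can be applied once, is from \cite{CN}. A commutator estimate for $\Lambda_D$ and more regular tangent fields appears in \cite{CI}. Resolvent integrals were used for commutators with vector fields on $\mathbb R^n$ in \cite{BHL}. Conormal spaces are a standard tool for characteristic boundary problems \cite{Gu,MR}, and our proof of continuous dependence follows the scheme of Kato \cite{Ka}. The role of the boundary value of the second normal derivative in the loss of smoothness was found in \cite{JKMi} for $\alpha=1$. In Theorem~\ref{thm:2} (2), the trace of $\Delta\theta$ is initially zero and is created by the curvature.

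\medskip

Section 2 contains the resolvent estimates in conormal spaces, the boundary behavior of $\Lambda_D^{-\alpha}$, and the bilinear estimates. Theorem~\ref{thm:1} is proved in Section 3, and Theorem~\ref{thm:2} in Section 4.

\medskip

\noindent{\bf Notations.}
From now on $0<\alpha<1$, $A=A_D$, $\Lambda=\Lambda_D$ and $B^s=\dot B^s_{2,1}(A_D)$. We set
\[
R_\lambda=(\lambda+A)^{-1},\qquad J_\mu=(1+\mu A)^{-1},\qquad r=\frac{2+\alpha}4,
\]
so that $\sigma<1/2<r<\sigma+\alpha$. Given $\theta$, we write
\[
\psi=\Lambda^{-\alpha}\theta,\quad\omega=A\theta,\quad N(\theta)=\{\psi,\theta\},\quad
K(\theta)=\|\psi\|_{W^{2,\infty}}+\|\theta\|_{W^{2,2/\alpha}}.
\]
For $f\in W^{1,\infty}$ and $w\in L^2$, $\{f,w\}$ means ${\rm div}(w\nabla^\perp f)\in H^{-1}$. The bracket $\langle\cdot,\cdot\rangle$ is the real $L^2$ product or its extension by duality. Constants may depend on $\Omega$, $\alpha$ and the regularity indices, but not on $\lambda$ or $\mu$.

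\section{Preliminaries}

Subsection 2.1 lists standard facts on spaces associated with $A$. In Subsection 2.2 we study the resolvent in conormal spaces, and in Subsection 2.3 the behavior of $\Lambda^{-\alpha}f$ near the boundary. The nonlinear term is estimated in Subsection 2.4.

\subsection{Sobolev and Besov spaces}

Let $\{e_k\}$ be an orthonormal basis of eigenfunctions of $A$, with eigenvalues $0<\lambda_1<\lambda_2\le\cdots$ and $e_1>0$. For $s\in\mathbb R$, let $V^s$ be the completion of their span in the norm $|f|_s=\|\Lambda^sf\|_{L^2}$. The following facts are classical.

\begin{prop}[\cite{Fu,LM}]\label{prop:V}
We have $V^s=H^s$ for $0\le s<1/2$, $V^s=H^s\cap H^1_0$ for $1\le s<5/2$, and $V^{-1}=H^{-1}$. For every $s\ge0$, $V^s\hookrightarrow H^s$, and $A^{-1}$ is bounded from $H^s$ to $H^{s+2}\cap H^1_0$.
\end{prop}

Clearly $B^s\hookrightarrow V^s$. Splitting the dyadic sum gives
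\begin{equation}\label{interp}
\|f\|_{B^s}\le C|f|_0^{1-s/s_1}|f|_{s_1}^{s/s_1},\qquad0<s<s_1.
\end{equation}
Agmon's inequality $\|g\|_{L^\infty}^2\le C\|g\|_{L^2}\|g\|_{H^2}$, applied to the derivatives of $\Pi_jf$, gives $B^3\hookrightarrow C^2(\Ob)$. We also use Balakrishnan's formulas, which can be checked on each $e_k$:
\begin{equation}\label{Bal}
\begin{split}
A^{-s}&=\frac{\sin\pi s}\pi\int_0^\infty\lambda^{-s}R_\lambda\,d\lambda,\\
A^{s}&=\frac{\sin\pi s}\pi\int_0^\infty\lambda^{s}(\lambda^{-1}-R_\lambda)\,d\lambda,\qquad 0<s<1 .
\end{split}
\end{equation}

\subsection{Conormal derivatives and the resolvent}

Near $\partial\Omega$ we use coordinates $(\tau,y)$. Here $\tau$ is arc length on $\partial\Omega$, oriented with $\Omega$ on the left, and $y=\rho\in[0,y_0]$ is the distance to the boundary. We call this region the collar. If $\kappa(\tau)$ is the curvature and $h=1-\kappa y$, then
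\begin{equation}\label{collar}
\{f,g\}=\frac{f_\tau g_y-f_yg_\tau}h,\qquad
\Delta f=f_{yy}-\frac\kappa hf_y+\frac1h\Big(\frac{f_\tau}h\Big)_\tau,
\end{equation}
and $Z_0=-h^{-1}\partial_\tau$.

For $s\ge0$, let $H^{s,m}$ be the space with norm $\|f\|_{s,m}=\sum_{|I|\le m}\|Z^If\|_{H^s}$. Let $P$ be a differential operator of order $k$; its coefficients are always assumed smooth on $\Ob$. By induction on $|I|$,
\begin{equation}\label{ZP}
[Z^I,P]=\sum_{|I'|<|I|}P_{I'}Z^{I'},\qquad P_{I'}\text{ of order at most }k .
\end{equation}
Hence $P$ maps $H^{s+k,m}$ to $H^{s,m}$. If $k=2$, we can eliminate $\partial_y^2$ by \eqref{collar} and write
\begin{equation}\label{normal}
P=c_P\Delta+\sum_{|I|\le1}P_IZ^I,\qquad c_P\in C^\infty(\Ob),\quad P_I\text{ of order at most }1 .
\end{equation}
Each $Z_i$ is tangent to $\partial\Omega$, so it maps $H^2\cap H^1_0$ to $H^1_0$. Therefore, if $f\in H^{2,m}\cap H^1_0$, then $Z^If\in H^1_0$ for $|I|\le m+1$.

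Let $\chi$ be a smooth cut-off supported in the collar and equal to $1$ near $\partial\Omega$. Any vector field $b$ satisfies $b\cdot\nabla=\sum_{i=0}^2a_iZ_i$ with
\begin{equation}\label{decomp}
a_0=\chi\,b\cdot\nabla^\perp\rho,\qquad(a_1,a_2)=\chi\frac{b\cdot\nabla\rho}\rho\nabla\rho+\frac{1-\chi}\rho\,b .
\end{equation}
If $b$ is smooth and tangent to $\partial\Omega$, the $a_i$ are smooth. This applies to the commutators $[Z_i,Z_k]$. For $b=\nabla^\perp f$ we denote the coefficients by $a_i(f)$, so that $\{f,g\}=\sum_ia_i(f)Z_ig$.

\begin{lem}\label{lem:hardy}
If $0\le s\le1$ and $f\in H^{s+2,m}\cap H^1_0$, then $\|a_i(f)\|_{s,m}\le C\|f\|_{s+2,m}$.
\end{lem}

\begin{proof}
Since $\nabla^\perp f\cdot\nabla\rho=-Z_0f$, only $\rho^{-1}Z_0f$ needs attention. The functions $\rho^{-1}Z_i\rho$ are smooth. Hence, for $|I|\le m$, $Z^I(\rho^{-1}Z_0f)$ is a combination, with smooth coefficients, of functions $g/\rho$ with $g=Z^{I'}f\in H^{s+1}\cap H^1_0$ and $|I'|\le m+1$. In the collar,
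\begin{equation}\label{hardy}
\frac{g(\tau,y)}y=\int_0^1g_y(\tau,\varsigma y)\,d\varsigma .
\end{equation}
The dilation $y\mapsto\varsigma y$ has norm at most $C\varsigma^{-1/2}$ on $L^2$ and on $H^1$, and thus on $H^s$. It follows that $\|g/\rho\|_{H^s}\le C\|g\|_{H^{s+1}}\le C\|f\|_{s+2,m}$.
\end{proof}

\begin{lem}\label{lem:res}
Let $m,k\ge0$, $|I|\ge1$, $\lambda\ge0$ and $0<\mu\le1$. Then
\begin{gather}
(1+\lambda)\|R_\lambda f\|_{\sigma,m}+\|R_\lambda f\|_{X^m}\le C\|f\|_{\sigma,m},\label{res1}\\
\|\Lambda^{-\alpha}f\|_{r,m}\le C\|f\|_{\sigma,m},\qquad\|\Lambda^{-\alpha}\theta\|_{r+2,m}\le C\|\theta\|_{X^m},\label{res2}\\
\|[Z^I,J_\mu]f\|_{\sigma,k}+\|[Z^I,\Lambda^{-\alpha}]f\|_{r,k}\le C\|f\|_{\sigma,|I|+k-1}.\label{res3}
\end{gather}
In particular, $A:X^m\to H^{\sigma,m}$ is an isomorphism, and $J_\mu$ is bounded on both spaces uniformly in $\mu$.
\end{lem}

\begin{proof}
For $m=0$, \eqref{res1} follows from the spectral theorem, since $H^\sigma=V^\sigma$ and $X^0=V^{2+\sigma}$. Suppose that it holds for $m-1$. Let $|I|=m$, $f\in H^{\sigma,m-1}$ and $v=R_\lambda f\in X^{m-1}$. Then $Z^Iv\in H^1_0$, and
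\[
(\lambda-\Delta)Z^Iv=Z^If+[Z^I,\Delta]v\quad\text{in }H^{-1}.
\]
Since $\lambda-\Delta:H^1_0\to H^{-1}$ is invertible, this means
\begin{equation}\label{ZR}
[Z^I,R_\lambda]f=R_\lambda[Z^I,\Delta]R_\lambda f .
\end{equation}
By \eqref{ZP}, $\|[Z^I,\Delta]v\|_{H^\sigma}\le C\|v\|_{X^{m-1}}\le C\|f\|_{\sigma,m-1}$. If also $Z^If\in H^\sigma$, we apply the case $m=0$ to $Z^Iv=R_\lambda(Z^If+[Z^I,\Delta]v)$. This proves \eqref{res1} for $m$.

Interpolation in \eqref{res1} gives
\[
\|R_\lambda f\|_{r,m}\le C(1+\lambda)^{-1+(r-\sigma)/2}\|f\|_{\sigma,m}.
\]
As $r-\sigma<\alpha$, the right-hand side is integrable against $\lambda^{-\alpha/2}d\lambda$. The first inequality in \eqref{res2} follows from \eqref{Bal}. For the second, write $\Lambda^{-\alpha}\theta=A^{-1}\Lambda^{-\alpha}A\theta$. The above induction with $\lambda=0$, started from $A^{-1}:H^r\to H^{r+2}$, shows that $A^{-1}:H^{r,m}\to H^{r+2,m}$ is bounded.

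Finally, \eqref{ZP} and \eqref{res1} give $\|[Z^I,\Delta]R_\lambda f\|_{\sigma,k}\le C\|f\|_{\sigma,|I|+k-1}$. We insert this in \eqref{ZR}. The identity $J_\mu=\mu^{-1}R_{1/\mu}$ and the same integral in $\lambda$ yield \eqref{res3}.
\end{proof}

\subsection{Behavior near the boundary}

By the maximum principle, $R_\lambda$ preserves positivity and $\lambda\|R_\lambda f\|_{L^\infty}\le\|f\|_{L^\infty}$.

\begin{lem}\label{lem:bdry}
There is $c_\alpha>0$ such that every $f\in C(\Ob)$ satisfies $|\Lambda^{-\alpha}f|\le C\|f\|_{L^\infty}\rho^\alpha$, and $\rho^{-\alpha}\Lambda^{-\alpha}f-c_\alpha f\to0$ uniformly as $\rho\to0$.
\end{lem}

\begin{proof}
Let $E_\lambda=1-e^{-\sqrt\lambda\rho}$. Since $|\nabla\rho|=1$ near $\partial\Omega$, for $f\in C^\infty(\Ob)$ we have $(\lambda-\Delta)(fE_\lambda)=\lambda f+O(\sqrt\lambda)$ in $L^\infty$ as $\lambda\to\infty$. The maximum principle gives
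\[
\|\lambda R_\lambda f-fE_\lambda\|_{L^\infty}\to0\qquad(\lambda\to\infty),
\]
and this extends to $f\in C(\Ob)$ by density. For large $\lambda$ we have $(\lambda-\Delta)E_\lambda\ge\lambda/2$, hence $|\lambda R_\lambda f|\le2\|f\|_{L^\infty}E_\lambda$. For all $\lambda$ we have $|R_\lambda f|\le\|f\|_{L^\infty}A^{-1}1\le C\|f\|_{L^\infty}\rho$. Together,
\[
|\lambda R_\lambda f|\le C\|f\|_{L^\infty}\min\{1,\sqrt\lambda\rho\},\qquad\lambda>0 .
\]
At each point we substitute $\lambda=\varsigma/\rho^2$ in \eqref{Bal}. Both assertions follow by dominated convergence, with
\[
c_\alpha=\frac{\sin(\pi\alpha/2)}\pi\int_0^\infty\varsigma^{-1-\alpha/2}\big(1-e^{-\sqrt\varsigma}\big)\,d\varsigma .\qedhere
\]
\end{proof}

\subsection{Bilinear estimates}

\begin{lem}\label{lem:prod}
We have $H^{r,1}\hookrightarrow C(\Ob)$, $H^{\sigma,1}\hookrightarrow L^{2/\alpha}$, and
\begin{equation}\label{prod1}
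\|fg\|_{H^\sigma}\le C\min\big\{\|f\|_{r,1}\|g\|_{\sigma,0},\ \|f\|_{r,0}\|g\|_{\sigma,1}\big\}.
\end{equation}
Let $m\ge2$ and $m'=\max\{2,m-1\}$. If $|I|,|I'|\le m$ and $|I|+|I'|\le m+1$, then
\begin{equation}\label{prod2}
\|Z^If\,Z^{I'}g\|_{H^\sigma}\le C\big(\|f\|_{r,m}\|g\|_{\sigma,m'}+\|f\|_{r,m'}\|g\|_{\sigma,m}\big).
\end{equation}
\end{lem}

\begin{proof}
We localize by a partition of unity. In the collar we use the coordinates $(\tau,y)$ and extend evenly in $y$. This extension is bounded on $H^s$ for $0\le s\le1$ and commutes with $\partial_\tau$. It is therefore enough to work on $\mathbb R^2$, with $\|f\|_{s,k}$ replaced by $\|\langle\zeta\rangle^s\langle\xi\rangle^k\widehat f\,\|_{L^2}$. Here $\zeta=(\xi,\eta)$ is dual to $(\tau,y)$ and $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$.

Since $r>1/2$, the function $\langle\xi\rangle^{-1}\langle\eta\rangle^{-r}$ is square integrable. Thus $f\in H^{r,1}$ implies $\widehat f\in L^1$. The second embedding follows from $H^\sigma(\mathbb R)\hookrightarrow L^{2/\alpha}(\mathbb R)$ and $H^1(\mathbb R;H^\sigma)\hookrightarrow L^{2/\alpha}(\mathbb R;H^\sigma)$. Next,
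\[
\frac{\langle\zeta_1+\zeta_2\rangle^\sigma}{\langle\zeta_1\rangle^r\langle\zeta_2\rangle^\sigma}
\le\langle\zeta_1\rangle^{-r}+\langle\zeta_1\rangle^{\sigma-r}\langle\zeta_2\rangle^{-\sigma}
\le2\big(\langle\eta_1\rangle^{-r}+\langle\eta_2\rangle^{-r}\big).
\]
After multiplication by $\langle\xi_1\rangle^{-1}$ or by $\langle\xi_2\rangle^{-1}$, the right-hand side is square integrable on $\{\zeta_1+\zeta_2=\zeta\}$, uniformly in $\zeta$. The Cauchy--Schwarz inequality in the convolution $\widehat f*\widehat g$ gives \eqref{prod1}.

To obtain \eqref{prod2}, we apply \eqref{prod1}. If $|I|=m$, then $|I'|\le1$, and we put the extra derivative on $g$. If $|I'|=m$, then $|I|\le1$, and we put it on $f$. If both lengths are at most $m-1$, either choice works.
\end{proof}

We treat the two cases of Theorem~\ref{thm:1} together, by setting
\[
\begin{array}{ll}
Y=V^\sigma,\quad X_-=X^{m'}&\text{in case (a)},\\[1mm]
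Y=B^{1-\alpha},\quad X_-=X,\quad m=0&\text{in case (b)}.
\end{array}
\]
Then
\begin{equation}\label{norms}
\|\theta\|_X\simeq\sum_{|I|\le m}\|Z^I\omega\|_Y,\qquad
K(\theta)+\|\psi\|_{C^2(\Ob)}\le C\|\theta\|_{X_*}.
\end{equation}
In case (a) this follows from Lemmas~\ref{lem:res} and \ref{lem:prod}. In case (b) it follows from $B^3\hookrightarrow C^2(\Ob)$ and $H^{1-\alpha}\hookrightarrow L^{2/\alpha}$. If two $C^1$ functions vanish on $\partial\Omega$, their gradients are parallel there and their bracket vanishes. Hence $(\theta,\widetilde\theta)\mapsto\{\Lambda^{-\alpha}\theta,\widetilde\theta\}$ is bounded from $X\times X$ to $H^1_0$.

\begin{prop}\label{prop:structure}
For $\theta\in X$ and $|I|\le m$,
\begin{equation}\label{structure}
Z^IAN(\theta)=L_\theta Z^I\omega+F_I(\theta)\quad\text{in }V^{-1},
\end{equation}
where $F_I$ is the restriction to the diagonal of a bounded bilinear map $X\times X\to Y$, and $\|F_I(\theta)\|_Y\le C\|\theta\|_{X_-}\|\theta\|_X$. In case (a) we also have
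\begin{equation}\label{oneloss}
\|L_\theta w\|_{H^\sigma}\le C\|\theta\|_{X^1}\|w\|_{\sigma,1},\qquad
\|AN(\theta)\|_{\sigma,m-1}\le C\|\theta\|_{X_-}\|\theta\|_X .
\end{equation}
\end{prop}

\begin{proof}
Since $V^{-1}=H^{-1}\subset\mathcal D'(\Omega)$, it suffices to check identities in the sense of distributions. We have $A\psi=\Lambda^{-\alpha}\omega$, and the Leibniz rule gives
\begin{equation}\label{AN}
AN(\theta)=L_\theta\omega+Q,\qquad Q=-2\sum_{k=1}^2\{\partial_k\psi,\partial_k\theta\}.
\end{equation}

\noindent\underline{Case (a)}. Applying $Z^I$, we obtain \eqref{structure} with
\[
F_I=Z^IQ+[Z^I,\{\psi,\cdot\}]\omega-[Z^I,\{\theta,\cdot\}]\Lambda^{-\alpha}\omega-\{\theta,[Z^I,\Lambda^{-\alpha}]\omega\}.
\]
By \eqref{decomp}, $[Z^I,\{f,\cdot\}]g$ is a combination, with smooth coefficients, of the terms
\begin{equation}\label{terms}
\big(Z^{I'}a_i(f)\big)Z^{I''}g,\qquad|I'|,|I''|\le|I|,\quad|I'|+|I''|\le|I|+1 .
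\end{equation}
For every $k\le m$, Lemmas~\ref{lem:hardy} and \ref{lem:res} bound
\[
\nabla^2\psi,\ a_i(\psi),\ \Lambda^{-\alpha}\omega\ \text{ in }H^{r,k},\qquad
\nabla^2\theta,\ \omega,\ a_i(\theta)\ \text{ in }H^{\sigma,k}
\]
by $C\|\theta\|_{X^k}$. Each of the first three terms of $F_I$ pairs a function from the first list with one from the second, so \eqref{prod2} applies. For the last term, \eqref{prod1} and \eqref{res3} give the bound
\[
C\sum_i\|a_i(\theta)\|_{\sigma,1}\|[Z^I,\Lambda^{-\alpha}]\omega\|_{r,1}\le C\|\theta\|_{X^1}\|\theta\|_{X^m}.
\]
The same estimates hold with two different arguments. The first inequality in \eqref{oneloss} follows from \eqref{prod1} and
\[
L_\theta w=\sum_i\big(a_i(\psi)Z_iw-a_i(\theta)Z_i\Lambda^{-\alpha}w\big).
\]
The second follows from the first and \eqref{structure} for $|I|\le m-1$.

\vskip2mm
\noindent\underline{Case (b)}. Here $I$ is empty and $F_I=Q$. For $0<s<1$, the fractional Leibniz rule on $\mathbb R^2$ (see \cite{GO}) states that
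\[
\|fg\|_{H^s}\le C\big(\|f\|_{L^\infty}\|g\|_{H^s}+\|(1-\Delta)^{s/2}f\|_{L^{2/s}}\|g\|_{L^{2/(1-s)}}\big).
\]
By Sobolev embedding and extension, $\|fg\|_{H^s}\le C\|f\|_{L^\infty\cap H^1}\|g\|_{H^s}$ on $\Omega$. Since $\psi\in B^3$, the map $w\mapsto\sum_k\{\partial_k\psi,\partial_kA^{-1}w\}$ is bounded on $V^s$ for $0\le s<1/2$, with norm at most $C\|\theta\|_X$. We apply it to each $\Pi_jw$, use \eqref{interp} with $1-\alpha<s_1<1/2$, and sum over $j$. Thus the map is bounded on $B^{1-\alpha}$ with norm at most $C\|\theta\|_X$, which proves the assertion.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}

We approximate the problem by
\begin{equation}\label{reg}
\partial_t\theta+J_\mu N(J_\mu\theta)=0,\qquad\theta(0)=\theta_0,\qquad0<\mu\le1,
\end{equation}
a variant of the regularization in \cite{Iw}. Lemma~\ref{lem:key} shows that $L_\theta$ loses no derivative in energy estimates. Proposition~\ref{prop:lin} then solves the linearized equation, and Proposition~\ref{prop:reg} gives bounds for \eqref{reg} that are uniform in $\mu$.

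\begin{lem}\label{lem:key}
Let $2<p\le\infty$, $f\in W^{2,p}\cap H^1_0$ and $|s|<1$. Then
\begin{equation}\label{key1}
|\langle\{f,v\},A^sv\rangle|\le C\|\nabla^2f\|_{L^p}|v|_{s+1/p}^2,\qquad v\in V^2 .
\end{equation}
Consequently, if $\theta\in H^1_0$ and $K(\theta)<\infty$, then
\begin{equation}\label{key2}
|\langle L_\theta w,A^sw\rangle|\le CK(\theta)|w|_s^2,\qquad w\in V^2,\quad|s|\le1/2 .
\end{equation}
\end{lem}

\begin{proof}
Step 1. By density we may assume that $v$ is a finite sum of eigenfunctions. The field $b=\nabla^\perp f\in W^{1,p}$ is continuous, divergence free and tangent to $\partial\Omega$. Hence $b\cdot\nabla$ is skew-symmetric on $H^1$, which settles the case $s=0$.

Put $g=R_\lambda v$. This function is smooth on $\Ob$ and vanishes on $\partial\Omega$, so $b\cdot\nabla g\in H^1_0$. Using $v=\lambda g+Ag$, we find
\begin{equation}\label{identity}
\begin{split}
\langle b\cdot\nabla v,R_\lambda v\rangle
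&=-\langle\lambda g+Ag,b\cdot\nabla g\rangle
=-\int_\Omega\nabla g\cdot\nabla(b\cdot\nabla g)\,dx\\
&=-\sum_{i,k}\int_\Omega\partial_ib_k\,\partial_ig\,\partial_kg\,dx,
\end{split}
\end{equation}
because $\int b\cdot\nabla(g^2)\,dx=\int b\cdot\nabla|\nabla g|^2\,dx=0$. We insert this in \eqref{Bal} and use $\langle b\cdot\nabla v,v\rangle=0$. For both signs of $s$, the result is
\[
\langle b\cdot\nabla v,A^sv\rangle=\frac{\sin\pi s}\pi\int_0^\infty\lambda^s\sum_{i,k}\int_\Omega\partial_ib_k\,\partial_iR_\lambda v\,\partial_kR_\lambda v\,dx\,d\lambda .
\]
Let $1/p+2/q=1$. Then $H^{1/p}\hookrightarrow L^q$, so $\|\nabla R_\lambda v\|_{L^q}\le C|R_\lambda v|_{1+1/p}$. Moreover, since $|s|<1$,
\[
\int_0^\infty\lambda^s|R_\lambda v|_{1+1/p}^2\,d\lambda
=\sum_k\lambda_k^{1+1/p}\langle v,e_k\rangle^2\int_0^\infty\frac{\lambda^s\,d\lambda}{(\lambda+\lambda_k)^2}
=C_s|v|_{s+1/p}^2 .
\]
H\"older's inequality now gives \eqref{key1}.

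\vskip2mm\noindent
Step 2. For the term $\{\psi,w\}$ in \eqref{L}, we use \eqref{key1} with $p=\infty$. For the other term, put $v=\Lambda^{-\alpha}w$, so that $A^sw=A^{s+\alpha/2}v$. Since $|s+\alpha/2|<1$, \eqref{key1} with $p=2/\alpha$ yields
\[
|\langle\{\theta,v\},A^{s+\alpha/2}v\rangle|\le C\|\nabla^2\theta\|_{L^{2/\alpha}}|v|_{s+\alpha}^2=C\|\nabla^2\theta\|_{L^{2/\alpha}}|w|_s^2 .\qedhere
\]
\end{proof}

Let $\mathcal K_M$ be the set of $\theta\in C([0,T];L^2)$ such that $\theta(t)\in H^1_0$ and $K(\theta(t))\le M$ for all $t$. We put $J_0=1$.

\begin{prop}\label{prop:lin}
Let $\theta\in\mathcal K_M$, $0\le\mu\le1$, $w_0\in Y$ and $F\in L^1(0,T;Y)$.
\begin{enumerate}
\item The problem
\begin{equation}\label{lin}
\partial_tw+J_\mu L_\theta J_\mu w=F\ \text{ in }V^{-1},\qquad w(0)=w_0,
\end{equation}
has exactly one solution in $L^\infty(0,T;L^2)$. It belongs to $C([0,T];Y)$, and
\begin{equation}\label{linest}
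\|w(t)\|_Y\le Ce^{CMt}\Big(\|w_0\|_Y+\int_0^t\|F\|_Y\,dt'\Big).
\end{equation}
\item Let $\mu=0$, $\theta_n\in\mathcal K_M$ and $\theta_n\to\theta$ in $C([0,T];L^2)$. Then the solutions with coefficient $\theta_n$ and the same $(w_0,F)$ converge to $w$ in $C([0,T];Y)$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\|L_\theta\|_{L^2\to V^{-1}}\le C(\|\nabla\psi\|_{L^\infty}+\|\nabla\theta\|_{L^\infty})$, and $W^{2,2/\alpha}$ is compactly embedded in $C^1(\Ob)$. Hence $L_\theta\in C([0,T];\mathcal L(L^2,V^{-1}))$, and in (2) we have $L_{\theta_n}\to L_\theta$ in this space. For $\mu>0$, \eqref{lin} is a linear ordinary differential equation in each $V^s$, $0\le s\le1/2$.

\vskip2mm\noindent
Step 1. (Uniqueness for $\mu=0$.) If $w\in L^\infty(0,T;L^2)$ solves \eqref{lin} with zero data, then $\partial_tw\in L^\infty(0,T;V^{-1})$. Therefore $\frac d{dt}|w|_{-1/2}^2=-2\langle L_\theta w,A^{-1/2}w\rangle$. For $s=-1/2$, \eqref{key2} extends to $w\in L^2$ by density. Gronwall's inequality gives $w=0$.

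\vskip2mm\noindent
Step 2. (Regular data.) Let $w_0\in V^{1/2}$ and $F\in L^\infty(0,T;V^{1/2})$. For $\mu>0$ and $0\le s\le1/2$, \eqref{key2} gives
\[
|\langle J_\mu L_\theta J_\mu w,A^sw\rangle|=|\langle L_\theta J_\mu w,A^sJ_\mu w\rangle|\le CM|w|_s^2 .
\]
It follows that
\begin{equation}\label{Vs}
|w(t)|_s\le e^{CMt}\Big(|w_0|_s+\int_0^t|F|_s\,dt'\Big),\qquad0\le s\le1/2 .
\end{equation}
So the solutions are bounded in $L^\infty(0,T;V^{1/2})\cap W^{1,\infty}(0,T;V^{-1})$, uniformly in $\mu$ and in $\theta\in\mathcal K_M$. The embedding $V^{1/2}\hookrightarrow Y$ is compact in both cases, and thus they form a precompact subset of $C([0,T];Y)$. A limit point as $\mu\to0$ solves \eqref{lin} with $\mu=0$ and satisfies \eqref{Vs}. The same compactness, together with Step 1, proves (2) for regular data.

\vskip2mm\noindent
Step 3. (General data.) If $Y=V^\sigma$, then \eqref{linest} for regular data is \eqref{Vs}. If $Y=B^{1-\alpha}$, let $w^j$ be the solution with data $(\Pi_jw_0,\Pi_jF)$. By \eqref{interp} and \eqref{Vs} with $s=0$ and $s=1/2$,
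\[
\|w^j(t)\|_{Y}\le Ce^{CMt}2^{(1-\alpha)j}\Big(\|\Pi_jw_0\|_{L^2}+\int_0^t\|\Pi_jF\|_{L^2}\,dt'\Big).
\]
Summation over $j$ gives \eqref{linest}. Regular data are dense in $Y\times L^1(0,T;Y)$, and \eqref{linest} is uniform on $\mathcal K_M$. Hence (1) and (2) extend to all data.
\end{proof}

\begin{prop}\label{prop:reg}
There is $c=c(\Omega,\alpha)>0$ with the following property. If $\theta_0\in X$ and $T\|\theta_0\|_{X_*}\le c$, then \eqref{reg} has a solution $\theta^{(\mu)}\in C^1([0,T];X)$. Its norm in $C([0,T];X)$ is bounded in terms of $T$ and $\|\theta_0\|_X$, independently of $\mu$.
\end{prop}

\begin{proof}
Step 1. Fix $\mu>0$. In case (a), the bilinear map $\{\Lambda^{-\alpha}\theta,\widetilde\theta\}$ sends $X\times X$ to $H^{\sigma,m}$ by \eqref{prod2}, and $J_\mu$ maps $H^{\sigma,m}$ to $X$ by \eqref{res1}. In case (b), the bilinear map has values in $V^1$, and $J_\mu$ maps $V^1$ to $V^3\hookrightarrow X$. Thus \eqref{reg} is an ordinary differential equation in $X$ with a bounded quadratic nonlinearity. It has a unique solution $\theta=\theta^{(\mu)}$, which can be continued as long as $\|\theta\|_X$ stays bounded.

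\vskip2mm\noindent
Step 2. Put $\vartheta=J_\mu\theta$, so that $A\vartheta=J_\mu\omega$. We apply $Z^IA$ to \eqref{reg} and use \eqref{structure} for $\vartheta$. For $|I|\le m$, this gives
\[
\partial_tZ^I\omega+J_\mu L_\vartheta J_\mu Z^I\omega=-G_I,
\]
\[
G_I=J_\mu F_I(\vartheta)+J_\mu L_\vartheta[Z^I,J_\mu]\omega+[Z^I,J_\mu]AN(\vartheta).
\]
In case (b) the commutators are absent. In case (a), \eqref{res3} and \eqref{oneloss} give
\[
\|L_\vartheta[Z^I,J_\mu]\omega\|_{H^\sigma}\le C\|\vartheta\|_{X^1}\|[Z^I,J_\mu]\omega\|_{\sigma,1}\le C\|\theta\|_{X^1}\|\theta\|_X,
\]
\[
\|[Z^I,J_\mu]AN(\vartheta)\|_{H^\sigma}\le C\|AN(\vartheta)\|_{\sigma,m-1}\le C\|\theta\|_{X_-}\|\theta\|_X .
\]
Hence $\|G_I\|_Y\le C\|\theta\|_{X_-}\|\theta\|_X$ in both cases. Let $M(t)=\sup_{t'\le t}\|\theta(t')\|_{X_*}$. By \eqref{norms} and Proposition~\ref{prop:lin},
\begin{equation}\label{apriori}
\|\theta(t)\|_X\le C_0e^{C_0tM(t)}\Big(\|\theta_0\|_X+\int_0^t\|\theta\|_{X_-}\|\theta\|_X\,dt'\Big),
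\end{equation}
with $C_0\ge1$ independent of $\mu$.

\vskip2mm\noindent
Step 3. Suppose first that $X=X_*$, so that $X_-=X$. Choose $c$ with $e^{4C_0^2c}(1+16C_0^2c)\le2$. For $t\le T$, \eqref{apriori} shows that $M(t)\le4C_0\|\theta_0\|_X$ implies $M(t)\le2C_0\|\theta_0\|_X$. By continuity, the solution exists on $[0,T]$ and satisfies the latter bound. If $X=X^m$ with $m\ge3$, then $X_-=X^{m-1}$, and \eqref{apriori} is linear in $\|\theta\|_{X^m}$. Gronwall's inequality and induction on $m$ give the bound on the same interval.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
\underline{Existence}. The family $\theta^{(\mu)}$ is bounded in $C([0,T];X)$, and $\partial_t\theta^{(\mu)}$ is bounded in $C([0,T];H^1_0)$. Since $X$ is compactly embedded in $V^2$, there is a sequence $\mu\to0$ along which $\theta^{(\mu)}$ and $J_\mu\theta^{(\mu)}$ converge to some $\theta$ in $C([0,T];V^2)$. The map $N:V^2\to L^2$ is continuous, so $\theta$ is a solution.

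By lower semicontinuity, $\theta(t)$ satisfies the bound of Proposition~\ref{prop:reg} in $X$. It is strongly measurable with values in $X$. Indeed, in case (a) it is weakly continuous in a separable Hilbert space, and in case (b) it is the pointwise limit of the continuous functions $\sum_{j\le n}\Pi_j\theta$. By \eqref{structure},
\begin{equation}\label{Zomega}
\partial_tZ^I\omega+L_\theta Z^I\omega=-F_I(\theta)\in L^\infty(0,T;Y),\qquad|I|\le m .
\end{equation}
Proposition~\ref{prop:lin} (1) gives $Z^I\omega\in C([0,T];Y)$, that is, $\theta\in C([0,T];X)$. Then $\partial_t\theta=-N(\theta)\in C([0,T];H^1_0)$, and $u\in C([0,T];C^1(\Ob))$ by \eqref{norms}.

\vskip2mm\noindent
\underline{Uniqueness}. Let $\widetilde\theta\in L^\infty(0,T;H^1_0)$ be any solution, with datum $\widetilde\theta_0$. Put $w=\widetilde\theta-\theta$ and $\phi=\Lambda^{-\alpha}w$. Then
\[
\partial_tw+\{\psi,w\}+\{\phi,\widetilde\theta\}=0 .
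\]
Since $V^{1+\alpha}\hookrightarrow L^\infty$, we have $w\in L^\infty(0,T;V^1)$ and $\partial_tw\in L^\infty(0,T;V^{-1-\alpha})$. This justifies $\frac d{dt}|w|_{-\alpha/2}^2=2\langle\partial_tw,\phi\rangle$. As $\phi^2\in H^1$ and $\widetilde\theta\in H^1_0$,
\[
\int_\Omega\{\phi,\widetilde\theta\}\phi\,dx=\frac12\int_\Omega\{\phi^2,\widetilde\theta\}\,dx=0 .
\]
To the remaining term we apply \eqref{key1} with $p=\infty$ and $s=-\alpha/2$, which extends to $v\in V^1$ by density. With $M=\sup_tK(\theta(t))$, we obtain
\begin{equation}\label{stab}
|\widetilde\theta(t)-\theta(t)|_{-\alpha/2}\le e^{CMt}|\widetilde\theta_0-\theta_0|_{-\alpha/2}.
\end{equation}
In particular the solution is unique.

\vskip2mm\noindent
\underline{Continuous dependence}. Let $\theta_{0,n}\to\theta_0$ in $X$, with $T\|\theta_{0,n}\|_{X_*}\le c$. The solutions $\theta_n$ are bounded in $C([0,T];X)$. By \eqref{stab} and interpolation, they converge to $\theta$ in $C([0,T];L^2)$. Let $w_n^I$ solve
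\[
\partial_tw_n^I+L_{\theta_n}w_n^I=-F_I(\theta),\qquad w^I_n(0)=Z^IA\theta_0 .
\]
By \eqref{Zomega} and Proposition~\ref{prop:lin} (2), $w^I_n\to Z^I\omega$ in $C([0,T];Y)$. We apply \eqref{linest} to $Z^IA\theta_n-w_n^I$ and use $\|F_I(\theta_n)-F_I(\theta)\|_Y\le C\|\theta_n-\theta\|_X$. Summing over $I$, we get
\[
\|\theta_n(t)-\theta(t)\|_X\le o(1)+C\int_0^t\|\theta_n-\theta\|_X\,dt',
\]
uniformly in $t$. Gronwall's inequality completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:2}}

Let $\theta_0\in C^\infty(\Ob)$ vanish on $\partial\Omega$. By Theorem~\ref{thm:1}, $\theta\in C([0,T];X^m)$ for every $m$, with the same $T$. In particular $\theta$ and $\psi$ are smooth in $x$ inside $\Omega$. Lemmas~\ref{lem:res} and \ref{lem:prod} give, for every $I$,
\begin{equation}\label{start}
\begin{gathered}
Z^I\theta\in C([0,T];C^1(\Ob)),\qquad Z^I\psi\in C([0,T];C^2(\Ob)),\\
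Z^I\Lambda^{-\alpha}\omega\in C([0,T]\times\Ob).
\end{gathered}
\end{equation}
In this section all bounds are uniform in $t\in[0,T]$, and constants may depend on $\theta$. We first prove the $C^{2,\alpha}$ bound. We then expand the equation at the boundary, which leads to the loss of regularity.

\begin{proof}[Proof of Theorem~\ref{thm:2} (1)]
By \eqref{AN},
\begin{equation}\label{transport}
(\partial_t+u\cdot\nabla)\omega=G:=\sum_ia_i(\theta)Z_i\Lambda^{-\alpha}\omega-Q .
\end{equation}
The field $u$ is $C^1$ and tangent to $\partial\Omega$, so its flow is bi-Lipschitz and preserves $\Omega$.

\vskip2mm\noindent
Step 1. The functions $Z^I\theta$ and $Z^I\psi$ are Lipschitz and vanish on $\partial\Omega$. As in the proof of Lemma~\ref{lem:hardy}, it follows that all $Z^Ia_i(\theta)$ and $Z^Ia_i(\psi)$ are bounded. Fix $m$ and let $U=(Z^I\omega)_{|I|\le m}$. By \eqref{normal} and \eqref{start}, $|Z^I\nabla^2\theta|\le C(1+|U|)$ for $|I|\le m$. We apply $Z^I$ to \eqref{transport} and use \eqref{terms}. This gives the pointwise inequality
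\[
|(\partial_t+u\cdot\nabla)U|\le C(1+|U|).
\]
Integration along the flow shows that $U$ is bounded. Hence all $Z^I\nabla^2\theta$ are bounded. By \eqref{ZP} and induction on $|I|$,
\begin{equation}\label{W2inf}
Z^I\theta\in L^\infty(0,T;W^{2,\infty})\quad\text{for every }I .
\end{equation}
By \eqref{hardy}, the $a_i(\theta)$ are then Lipschitz.

\vskip2mm\noindent
Step 2. We show that $\Lambda^{-\alpha}\omega$ and $Z_i\Lambda^{-\alpha}\omega$ are bounded in $C^\alpha(\Ob)$. Let $v=R_\lambda\omega$. By \eqref{res1}, $v$ is bounded in every $X^m$, so each $Z^Iv$ is bounded in $C^1(\Ob)$, uniformly in $\lambda>0$. The maximum principle bounds $\lambda v$ and $\Delta v=\lambda v-\omega$ in $L^\infty$. By \eqref{normal}, $v$ is bounded in $W^{2,\infty}$.

Next, $Z_iv=R_\lambda(Z_i\omega+[Z_i,\Delta]v)$, and the function in parentheses is bounded. So the same argument applies to $Z_iv$. For $g=v$ and for $g=Z_iv$, we therefore have
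\[
\|g\|_{L^\infty}\le C\lambda^{-1},\qquad\|\nabla g\|_{L^\infty}\le C\|g\|_{L^\infty}^{1/2}\|g\|_{W^{2,\infty}}^{1/2}\le C\lambda^{-1/2}.
\]
The claim follows from \eqref{Bal}, because for two points at distance $d$,
\[
\int_0^\infty\lambda^{-\alpha/2}\min\{\lambda^{-1},d\lambda^{-1/2}\}\,d\lambda=Cd^\alpha .
\]

\noindent
Step 3. By \eqref{normal}, \eqref{start} and Step 2, $\nabla^2\psi$ is bounded in $C^\alpha(\Ob)$. By \eqref{normal} and \eqref{W2inf}, each entry of $\nabla^2\theta$ is a smooth multiple of $\omega$ plus a Lipschitz function. Hence $G=g_1\omega+g_2$ with $g_1,g_2$ bounded in $C^\alpha(\Ob)$. We solve this linear equation along the bi-Lipschitz flow and find that $\omega$ is bounded in $C^\alpha(\Ob)$. The same is then true of $\nabla^2\theta$.
\end{proof}

We now work in the collar. Define functions of $(t,\tau)$ by
\[
q=\theta_y|_{y=0},\qquad p=\psi_y|_{y=0},\qquad\beta=\omega|_{y=0},\qquad\mathcal W=p_\tau q-pq_\tau .
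\]

\begin{lem}\label{lem:trace}
These functions and all their $\tau$-derivatives are continuous on $[0,T]\times\partial\Omega$, and
\begin{equation}\label{beta}
\partial_t\beta=p\beta_\tau-2p_\tau\beta+4\kappa\mathcal W .
\end{equation}
Suppose in addition that $\theta\in L^\infty(0,\delta;C^{2,\gamma}(\Ob))$ for some $\gamma>\alpha$, or that $\theta\in L^\infty(0,\delta;H^s)$ for some $s>5/2+\alpha$. Then
\begin{equation}\label{constraint}
q\beta_\tau=(2+\alpha)q_\tau\beta\quad\text{on }[0,\delta]\times\partial\Omega .
\end{equation}
\end{lem}

\begin{proof}
Step 1. By Theorem~\ref{thm:2} (1) and interpolation, $\theta\in C([0,T];C^2(\Ob))$. By \eqref{W2inf}, all $\partial_\tau^n\theta_{yy}$ are bounded. Given $k$ and $\varepsilon\in(0,1)$, there is $n$ such that
\begin{equation}\label{tang}
\|g\|_{C^k(\partial\Omega)}\le C\|g\|_{L^2(\partial\Omega)}^{1-\varepsilon}\|g\|_{C^n(\partial\Omega)}^\varepsilon .
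\end{equation}
Applying this to differences of $\theta_{yy}(t,\cdot,y)$, we see that all $\partial_\tau^k\theta_{yy}$ are continuous in $(t,\tau,y)$ up to $y=0$. Together with \eqref{start}, this proves the first assertion.

On $\partial\Omega$ we have $\Delta\theta=-\beta$, and $\Delta\psi=-\Lambda^{-\alpha}\omega=0$ by Lemma~\ref{lem:bdry}. By \eqref{collar} and Taylor's formula, $\theta=\theta^\flat+\Theta$ and $\psi=\psi^\flat+\Psi$ with
\[
\theta^\flat=qy+\tfrac12(\kappa q-\beta)y^2,\qquad\psi^\flat=py+\tfrac12\kappa py^2 .
\]
Here $\Theta,\Theta_\tau,\Psi,\Psi_\tau=o(y^2)$ and $\Theta_y,\Psi_y=o(y)$, uniformly in $(t,\tau)$. The equation $h\,\partial_t\theta=\psi_y\theta_\tau-\psi_\tau\theta_y$ becomes
\begin{equation}\label{expand}
\begin{split}
\big[h\theta^\flat+h\Theta\big]_0^t=\int_0^t\Big(&(\psi^\flat_y\theta^\flat_\tau-\psi^\flat_\tau\theta^\flat_y)+(\psi^\flat_y\Theta_\tau-\psi^\flat_\tau\Theta_y)\\
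&+(\Psi_y\theta_\tau-\Psi_\tau\theta_y)\Big)\,dt' .
\end{split}
\end{equation}
The terms that contain $\Theta$ or $\Psi$ are $o(y^2)$, and the others are cubic polynomials in $y$. The coefficients of $y$ and of $y^2$ give
\[
\partial_tq=-\mathcal W,\qquad-\tfrac12\partial_t(\kappa q+\beta)=-\tfrac32\kappa\mathcal W-\tfrac12p\beta_\tau+p_\tau\beta .
\]
These two equations imply \eqref{beta}.

\vskip2mm\noindent
Step 2. Under either additional assumption there is $\gamma>\alpha$ such that
\[
\|\theta_{yy}(t,\cdot,y)-\theta_{yy}(t,\cdot,0)\|_{L^2(\partial\Omega)}\le Cy^\gamma,\qquad0\le t\le\delta .
\]
In the Sobolev case we may assume $s<7/2$, and we use the embedding of $H^{s-2}$ of the collar in $C^{s-5/2}([0,y_0];L^2(\partial\Omega))$. By \eqref{tang} with small $\varepsilon$, $\Theta_{yy}$ and $\partial_\tau\Theta_{yy}$ are $o(y^\alpha)$. Hence the terms $h\Theta$ and $\psi^\flat_y\Theta_\tau-\psi^\flat_\tau\Theta_y$ in \eqref{expand} are $o(y^{2+\alpha})$. The polynomial terms cancel up to $O(y^3)$ by Step 1. Therefore
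\begin{equation}\label{singular}
\int_0^t(\Psi_y\theta_\tau-\Psi_\tau\theta_y)\,dt'=o(y^{2+\alpha}),\qquad0\le t\le\delta .
\end{equation}

On the other hand, $\psi_{yy}-\Delta\psi$ is Lipschitz in $y$ by \eqref{collar} and \eqref{start}. Lemma~\ref{lem:bdry} thus gives, for each $t$,
\[
\Psi_{yy}=-\Lambda^{-\alpha}\omega+O(y)=-c_\alpha\beta y^\alpha+o(y^\alpha),
\]
and $|\Psi_{yy}|\le Cy^\alpha$ uniformly in $t$. Put $c'=c_\alpha/((1+\alpha)(2+\alpha))$. As $y\to0$,
\[
y^{-2-\alpha}\Psi\to-c'\beta,\qquad y^{-1-\alpha}\Psi_y\to-(2+\alpha)c'\beta .
\]
For $\varphi\in C^\infty(\partial\Omega)$, integration by parts in $\tau$ gives
\[
\begin{split}
y^{-2-\alpha}\int_{\partial\Omega}\varphi(\Psi_y\theta_\tau-\Psi_\tau\theta_y)\,d\tau
&=y^{-2-\alpha}\int_{\partial\Omega}\big(\varphi\Psi_y\theta_\tau+\Psi(\varphi\theta_y)_\tau\big)\,d\tau\\
&\to c'\int_{\partial\Omega}\varphi\big(q\beta_\tau-(2+\alpha)q_\tau\beta\big)\,d\tau .
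\end{split}
\]
By \eqref{singular} and dominated convergence, the integral of this limit over $(0,t)$ is zero for all $t\le\delta$ and all $\varphi$. This proves \eqref{constraint}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2} (2)]
Step 1. (Choice of the datum.) Let $q_k=\partial_ye_k|_{y=0}$. Hopf's lemma gives $q_1>0$. Since $\partial\Omega$ is compact, there is an arc $\Gamma\subset\partial\Omega$ on which $\kappa\ne0$. The map $f\mapsto f_y|_{y=0}$ is continuous from $V^2$ to $L^2(\partial\Omega)$, and its range contains all smooth functions. As the eigenfunctions span a dense subspace of $V^2$, there is $n\ge2$ such that $q_n/q_1$ is not constant on $\Gamma$.

Take $\theta_0=e_1+\varepsilon e_n$, with $\varepsilon>0$ so small that $q(0)=q_1+\varepsilon q_n>0$. Then $\beta(0)=0$ and
\begin{equation}\label{W0}
\mathcal W(0)=\varepsilon\big(\lambda_n^{-\alpha/2}-\lambda_1^{-\alpha/2}\big)\,q_1^2\,(q_n/q_1)_\tau .
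\end{equation}
Hence $\kappa\mathcal W(0)\not\equiv0$. By \eqref{beta},
\begin{equation}\label{betat}
t^{-1}\beta(t)\to4\kappa\mathcal W(0)\quad\text{uniformly on }\partial\Omega\text{ as }t\to0 .
\end{equation}

\noindent
Step 2. (Proof of \eqref{loss1}.) The trace inequality
\[
\sup_{0\le y\le y_0}\|g(\cdot,y)\|_{L^2(\partial\Omega)}^2\le C\|g\|_{L^2}\|g\|_{H^1}
\]
shows that, for $f\in B^{5/2}$, the series $\sum_j\Pi_jAf$ converges in $C([0,y_0];L^2(\partial\Omega))$. Each of its terms vanishes at $y=0$. So $\theta(t)\in B^{5/2}$ would imply $\beta(t)\equiv0$, and \eqref{betat} excludes this for small $t>0$.

\vskip2mm\noindent
Step 3. (Proof of \eqref{loss2}.) Suppose that \eqref{loss2} fails. Then \eqref{constraint} holds. For small $t$ we have $q(t)>0$, and so $\beta(t)/q(t)^{2+\alpha}$ is constant on each component of $\partial\Omega$. By \eqref{betat}, the same is true of $\kappa\mathcal W(0)/q(0)^{2+\alpha}$. Each component is a closed curve and contains a critical point of $q_n/q_1$, where $\mathcal W(0)=0$ by \eqref{W0}. All these constants are therefore zero. This contradicts $\kappa\mathcal W(0)\not\equiv0$.
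\end{proof}

\end{document}
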